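\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title[Lattices of smoothings and Lee's conjecture]
{Integral lattices of Calabi--Yau smoothings and Lee's unimodularity conjecture}
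\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semistable degeneration of $n$-folds with $h^{2,0}=0$, N.-H. Lee computed the lattices $H^2$ and $H^{2n-2}$ of the generic fiber under a unimodularity condition, which he conjectured to be automatic. We compute both lattices without this condition, and we prove the condition for non-maximal $K$-trivial degenerations of simply connected Calabi--Yau 3-folds. We disprove the conjecture in every dimension $n\geq2$. It fails even for a Kawamata--Namikawa smoothing to a simply connected Calabi--Yau 3-fold with torsion-free cohomology.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{semistable degeneration} is a proper map $\pi:X\to\Delta$ from a complex manifold to a small disk, whose fibers $X_t$, $t\neq0$, are connected K\"ahler $n$-folds and whose central fiber $X_0=\bigcup Y_i$ is a reduced simple normal crossing divisor. We call $X_t$ \emph{Calabi--Yau} if $K_{X_t}$ is trivial and $h^i(\cO_{X_t})=0$ for $0<i<n$. The smoothing theorem of Kawamata and Namikawa (\cite{KN}) produces such manifolds from $X_0$, and to recognize them one needs their integral cohomology.

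Suppose that $h^{2,0}(X_t)=0$. N.-H. Lee (\cite{Le}) built two groups $RG^2$ and $RG^{2n-2}$ out of compatible classes on the $Y_i$. Up to torsion, they are the images of $H^2(X,\Z)$ and $H^{2n-2}(X,\Z)$ in the cohomology of $X_t$. His main theorem (\cite{Le}, Theorem 5.5) says that they are all of $H^2(X_t,\Z)$ and $H^{2n-2}(X_t,\Z)$, up to torsion, provided that
\begin{equation}\tag{U}
\text{the pairing }RG^2\times RG^{2n-2}\to\Z\text{ is unimodular.}
\end{equation}
He conjectured that (U) always holds (\cite{Le}, Conjecture 5.6).

The closest later result that we know is due to Arapura, Greer and Zhang (\cite{AGZ}). Extending work of Friedman and Scattone on $K3$ surfaces (\cite{FS}), they show that in a projective family with $h^{1,0}(X_t)=0$, every monodromy invariant class of $H^2(X_t,\Z)$ comes from $X$. This settles the degree $2$ half of the conjecture when $H_1(X_t,\Z)=0$. Their negative results concern surfaces with $p_g=q=1$, which lie outside Lee's setting.

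Our main theorem (Theorem \ref{main}) removes the hypothesis (U). Let $\Gamma$ be the dual complex of $X_0$, and let $C_1\supset B_1$ be its groups of $1$-chains and $1$-boundaries.

\smallskip\noindent
\emph{If $h^{2,0}(X_t)=0$, then up to torsion $H^{2n-2}(X_t,\Z)$ is the kernel of a natural map $H_2(X_0,\Z)\to C_1/B_1$, and $H^2(X_t,\Z)$ is its dual. Lee's formula for $H^2$ holds whenever $H_1(\Gamma,\Z)$ is torsion-free.}
\smallskip

For Calabi--Yau 3-folds the answer needs only the lattices of the components. Lee's group in degree $4$ consists of curve classes on the $Y_i$ whose intersection numbers with each double surface match. The right condition is that the mismatch be a boundary in $\Gamma$. This gives larger groups $\widehat{RG}{}^2$ and $\widehat{RG}{}^4$ (Definition \ref{hat}).

\begin{theorem}\label{cy}
Let $X\to\Delta$ be a projective semistable degeneration of Calabi--Yau 3-folds.
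\begin{enumerate}
\item Up to torsion, $H^2(X_t,\Z)\simeq\widehat{RG}{}^2$ and $H^4(X_t,\Z)\simeq\widehat{RG}{}^4$, compatibly with cup products.
\item Condition {\rm(U)} holds if no three components of $X_0$ meet.
\item Condition {\rm(U)} holds if $\omega_{X_0}$ is trivial, no four components meet, and $H_1(\Gamma,\Z)$ is torsion-free (for instance, $X_t$ is simply connected).
\end{enumerate}
\end{theorem}

In particular, (U) need not be checked in the two-component constructions of \cite{Le}. In general, however, the larger groups are necessary.

\begin{theorem}\label{counter}
There is a projective semistable degeneration $X\to\Delta$ with $K_X$ trivial such that
\begin{enumerate}
\item $X_0$ satisfies the hypotheses of the Kawamata--Namikawa theorem;
\item $X_t$ is a simply connected Calabi--Yau 3-fold and $H^*(X_t,\Z)$ is torsion-free;
\item the image of $H^4(X,\Z)\to H^4(X_t,\Z)$ has finite index divisible by $3$.
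\end{enumerate}
\end{theorem}

So Lee's conjecture is false in the setting for which it was made. The monodromy on $H^4(X_t,\Z)$ is trivial here, so the local invariant cycle theorem over $\Z$ fails for this family as well.

Section \ref{quick} gives simpler counterexamples, which are not simply connected, in every dimension $n\geq2$. Together with Theorem \ref{counter}, they show that neither of the last two hypotheses of Theorem \ref{cy}(3) can be dropped. The positive results are proved in Sections \ref{prelim}--\ref{threefolds}. Theorem \ref{counter} is proved in Sections \ref{construction}--\ref{failure}, which can be read directly after Section \ref{prelim}.

As in \cite{Le}, exactness of the rational Clemens--Schmid sequence is a standing assumption. It holds when $X$ is K\"ahler (\cite{Cl}). We take $n\geq2$ and shrink $\Delta$ freely. Coefficients are in $\Z$ unless indicated, and $A_f$ denotes $A/\Tors A$.

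\section{A quick counterexample}\label{quick}

We start from a degeneration of Enriques surfaces with dual complex $\R\PP^2$. Such degenerations are well known (see \cite{AEGS}), and the lattice computation below is modelled on \cite{FS}.

Let $\iota$ be the involution of $(\PP^1)^3$ that exchanges the two homogeneous coordinates in each factor. The invariant forms of tridegree $(2,2,2)$ have no base point. For a general such form $g$, consider
$$x_0x_1y_0y_1z_0z_1=tg.$$
The central fiber has six components and twelve double curves. The total space has two nodes on each double curve and is smooth elsewhere. Blow up $\{x_0x_1=t=0\}$ and then the strict transform of $\{y_0y_1=t=0\}$. This small resolution $\mathcal S$ is a projective semistable degeneration of $K3$ surfaces. The involution $\iota$ acts freely on it, and antipodally on its dual complex, an octahedron. So $X=\mathcal S/\iota$ is a semistable degeneration of Enriques surfaces. Its dual complex $\Gamma\simeq\R\PP^2$ has three vertices, six edges and four triangles.

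For an edge $e$ from $i$ to $j$, with double curve $D_e$, put
$$\xi_e=[D_e]_{Y_i}-[D_e]_{Y_j}$$
in the unimodular lattice $\bigoplus H^2(Y_i)$. Let $\Xi$ be the span of the $\xi_e$. An exceptional curve over a node on $D_e$ has product $\pm1$ with $\xi_e$ and $0$ with the other five generators. Hence $\Xi$ is primitive. For $1$-cochains $a,b$ on $\Gamma$, the triple point formula gives
$$\Big(\sum a(e)\xi_e\Big)\cdot\Big(\sum b(e)\xi_e\Big)=-\sum_{\text{triangles }f}\delta a(f)\,\delta b(f).$$
Put $N=\Xi\cap\Xi^\perp$. Up to sign, $\Xi/N$ is the lattice of coboundaries in $C^2(\Gamma)=\Z^4$. That lattice has index $|H^2(\R\PP^2)|=2$, so its discriminant is $4$. Now $RG^2=\Xi^\perp/N$ is the orthogonal complement of the primitive sublattice $\Xi/N$ in the unimodular lattice $N^\perp/N$. So $RG^2$ has discriminant $4$ too, and it has index $2$ in $H^2(X_t)_f$.

\begin{prop}\label{alldim}
For every $n\geq3$ there is a projective semistable degeneration $X'$ of Calabi--Yau $n$-folds, with $K_{X'}$ trivial and no four components meeting, such that $H^k(X')\to H^k(X'_t)_f$ is surjective neither for $k=2$ nor for $k=2n-2$.
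\end{prop}
\begin{proof}
Let $W$ be a double cover of $\PP^{n-2}$ branched along a smooth hypersurface of degree $2n-2$, with covering involution $\iota'$. Put $X'=(\mathcal S\times W)/(\iota,\iota')$. The action is free and both involutions negate the volume forms. So $K_{X'}$ is trivial, and $X'_t$ is Calabi--Yau by the K\"unneth formula. The bundle $p:X'\to X$ has a section $s$, given by a fixed point of $\iota'$. Choose $l\in H^2(X_t)_f$ that does not come from $X$. Since $s^*p^*l=l=p_*s_*l$, neither $p^*l$ nor $s_*l$ comes from $X'$.
\end{proof}

These examples are consistent with the theorem of \cite{AGZ} quoted above, because a class that is invariant modulo torsion need not be invariant.

\section{Notation and preliminaries}\label{prelim}

The complex $\Gamma$ has a vertex $i$ for each $Y_i$, an edge $e$ for each connected component $D_e$ of a double intersection, a triangle $f$ for each connected component $T_f$ of a triple intersection, and so on. We write $C_k$ for its oriented chains, $\partial$ for the boundary, and $B_k=\partial C_{k+1}$. Since $X$ retracts onto $X_0$ (\cite{Cl}), we identify their homology groups.

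Let $G^k$ be the image of $H^k(X)\to\bigoplus H^k(Y_i)$. For $l\in H^2(X)$ and $\gamma\in H^{2n-2}(X)$ we have
\begin{equation}\label{pairing}
l|_{X_t}\cdot\gamma|_{X_t}=\sum_i l|_{Y_i}\cdot\gamma|_{Y_i},
\end{equation}
and similarly for products of more classes. If $h^{2,0}(X_t)=0$, the Clemens--Schmid sequence shows (\cite{Le}, Theorem 3.3) that
\begin{equation}\label{rational}
H^k(X,\Q)\to H^k(X_t,\Q)\text{ is surjective for }k=2,\ 2n-2.
\end{equation}
For these $k$, let $RG^k$ be the quotient of $G^k$ by the kernel of the pairing $G^2\times G^{2n-2}\to\Z$. Up to torsion this is Lee's group (\cite{Le}, Theorem 3.3 and Lemma 4.1). By \eqref{pairing}, \eqref{rational} and Poincar\'e duality, restriction identifies $RG^k$ with the image of $H^k(X)$ in $H^k(X_t)_f$, which has finite index. So (U) holds exactly when both indices are $1$.

Put $\cC=\bigoplus H_2(Y_i)=\bigoplus H^{2n-2}(Y_i)$ and define the \emph{mismatch}
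$$m:\cC\to C_1,\qquad m(\gamma)=\sum_i\ \sum_{e\text{ from }i}(\gamma_i\cdot D_e)\,e.$$
The coefficient of an edge $e$ from $i$ to $j$ is $\gamma_i\cdot D_e-\gamma_j\cdot D_e$. Up to sign, $m$ is the differential $d_1$ of the Mayer--Vietoris spectral sequence of $X_0$. For $r\geq2$, the differential $d_r$ out of this term lands in cohomology of degree $2n-1-r$ of strata of real dimension $2n-2r$, which vanishes. Therefore
\begin{equation}\label{kerm}
G^{2n-2}=\ker m.
\end{equation}

\section{Vanishing disks and the dual complex}

The following is the lowest degree of the classical computation of vanishing cycles for a normal crossing. We need it over $\Z$, with the maps identified.

\begin{prop}\label{disks}
For any semistable degeneration there is an exact sequence
$$H_2(X_t)\to H_2(X_0)\stackrel{\nu}{\to}C_1/B_1\to H_1(X_t)\to H_1(X_0)\to0.$$
The composite of $\nu$ with $\cC\to H_2(X_0)$ is $m$ modulo $B_1$.
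\end{prop}
\begin{proof}
Let $A$ be an abelian group and $P=\{\operatorname{Re}\pi\leq0\}\subset X$. Consider the complexes of local cohomology sheaves
$$\Phi'=(R\underline\Gamma_{X_0}A)|_{X_0}\longrightarrow\Phi=(R\underline\Gamma_PA)|_{X_0}\longrightarrow A_{X_0}.$$
Since $\pi$ is proper and $X\setminus P$ is homotopy equivalent to $X_t$, we have $H^q(X_0,\Phi)=H^q(X,X_t;A)$.

At a point where $\pi=x_1\cdots x_k$, the map $\mathcal H^q\Phi'\to\mathcal H^q\Phi$ is the restriction in reduced cohomology of degree $q-1$ from $(S^1)^k$ to the subtorus $\sum\arg x_j=0$. So both complexes have no cohomology below degree $2$, and
$$\mathcal H^2\Phi'=\bigoplus A_{Y_i},\qquad\mathcal H^2\Phi=\Big(\bigoplus A_{Y_i}\Big)\Big/A_{X_0}.$$
The summand $A_{Y_i}$ corresponds to the class of the divisor $Y_i$. A section of the second sheaf is locally a tuple $(b_i)$, given up to a common constant. It is determined by the differences $a(e)=b_j-b_i$ along $D_e$, for $e$ from $i$ to $j$. These are subject only to the cocycle condition along each $T_f$. Hence $H^q(X,X_t;A)=0$ for $q<2$, and
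$$H^2(X,X_t;A)=\Hom(C_1/B_1,A)$$
naturally in $A$. It follows that
\begin{equation}\label{relative}
H_1(X,X_t)=0,\qquad H_2(X,X_t)=C_1/B_1.
\end{equation}
The sequence in the statement is that of the pair $(X,X_t)$.

Over $Y_i$, the section given by a cocycle $a$ lifts to the section of $\mathcal H^2\Phi'|_{Y_i}$ with $b_i=0$ and $b_j=a(e)$ along $D_e$. So its image in $H^2(Y_i,A)$ is $\sum_{e\text{ from }i}a(e)[D_e]$. Taking $A=C_1/B_1$ and the tautological cocycle gives the last assertion.
\end{proof}

\begin{remark}\label{explicit}
The collapsing map $X_t\to X_0$ can be reconstructed from $X_0$ with its logarithmic structure (\cite{KN}, \cite{NO}), and so can $\nu$. In the proof above, the coboundary of the vertex $i$ gives the class of $Y_i$. So when $H_1(\Gamma)=0$ we simply have
$$\ker\nu=\{\gamma\in H_2(X_0)\mid\gamma\cdot Y_i=0\text{ for all }i\}.$$
This applies if $H_1(X_t)=0$, since the maps $H_1(X_t)\to H_1(X_0)\to H_1(\Gamma)$ are surjective.
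\end{remark}

\section{Construction of $H^2(X_t,\Z)$ and $H^{2n-2}(X_t,\Z)$ without unimodularity}

\begin{theorem}\label{main}
Suppose that $h^{2,0}(X_t)=0$.
\begin{enumerate}
\item There are natural isomorphisms
$$H^{2n-2}(X_t)_f\simeq(\ker\nu)_f,\qquad H^2(X_t)_f\simeq\Hom(\ker\nu,\Z).$$
\item $H^2(X_t)_f/RG^2\simeq\Ext\big(\nu(H_2(X_0))/\nu(\Tors H_2(X_0)),\,\Z\big)$.
\item The cokernel of $H^2(X)\to H^2(X_t)$ embeds in $\Ext(H_1(\Gamma),\Z)$. In particular, $H^2(X_t)_f=RG^2$ if $H_1(\Gamma)$ is torsion-free.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{disks}, $H^{2n-2}(X_t)=H_2(X_t)$ maps onto $\ker\nu$. The kernel is torsion by \eqref{rational} for $k=2$. This proves (1). For (2), apply $\Hom(-,\Z)$ to the exact sequence
$$0\to(\ker\nu)_f\to H_2(X_0)_f\to\nu(H_2(X_0))/\nu(\Tors H_2(X_0))\to0.$$
The cokernel in (3) is finite by \eqref{rational}, so it embeds in $\Tors H^3(X,X_t)$. By \eqref{relative} this group is $\Ext(C_1/B_1,\Z)$. Finally $C_1/B_1\simeq H_1(\Gamma)\oplus B_0$, and $B_0$ is free.
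\end{proof}

When $\Gamma$ is a graph, (3) applies. So the formula for the Picard group in Corollary 0.1 of \cite{Le} holds unconditionally in every dimension.

Next we replace $H_2(X_0)$ by data on the components. The transpose of $m$ sends a $1$-cochain $a$ to $m^*a=\big(\sum_{e\text{ from }i}a(e)[D_e]\big)_i$.

\begin{defi}\label{hat}
Put
$$\widehat G^{2n-2}=\{\gamma\in\cC\mid m(\gamma)\in B_1\}.$$
Let $\widehat G^2$ be the group of those elements of $G^2\otimes\Q$ that can be written as
$$l+m^*a,\qquad l\in\bigoplus H^2(Y_i)_f,\quad a\in C^1(\Gamma,\Q),\quad\delta a\in C^2(\Gamma,\Z).$$
Let $\widehat{RG}{}^2$ and $\widehat{RG}{}^{2n-2}$ be the quotients of these two groups by the kernels of the pairing $\sum l_i\cdot\gamma_i$ between them.
\end{defi}

\begin{prop}\label{components}
Suppose that $\pi$ is projective, that $h^{2,0}(X_t)=0$, and that $H_2(X_t)_f$ is generated by algebraic curves for very general $t$. Then
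$$H^2(X_t)_f\simeq\widehat{RG}{}^2,\qquad H^{2n-2}(X_t)_f\simeq\widehat{RG}{}^{2n-2}.$$
These isomorphisms extend the inclusions of $RG^2$ and $RG^{2n-2}$, and they preserve cup products.
\end{prop}
\begin{proof}
By Proposition \ref{disks}, $\widehat G^{2n-2}$ is the preimage of $\ker\nu$ in $\cC$. So Theorem \ref{main} gives a map $\widehat G^{2n-2}\to H_2(X_t)_f$, which preserves products with classes of $H^2(X)$. By \eqref{pairing} and \eqref{rational}, it agrees with restriction on $G^{2n-2}$.

We show that this map is onto. The relative Hilbert scheme of $X/\Delta$ has countably many irreducible components, each proper over $\Delta$. So for very general $t$, every curve in $X_t$ moves in a flat family to a curve in $X_0$. Its class in $H_2(X_0)$ therefore comes from $\cC$. As this class lies in $\ker\nu$, it comes from $\widehat G^{2n-2}$.

The map $G^2\otimes\Q\to H^2(X_t,\Q)$ is surjective. By the preceding paragraph, an element $l'\in G^2\otimes\Q$ has integral image if and only if it is integral on $\widehat G^{2n-2}$. Elements of $\widehat G^2$ clearly are. Conversely, suppose that $l'$ is. Then $l':\cC\to\Q/\Z$ kills the kernel of $\cC\to C_1/B_1$. Since $\Q/\Z$ is divisible, it is induced by a homomorphism $C_1/B_1\to\Q/\Z$. Lift this to $a:C_1\to\Q$. Then $\delta a$ and $l'-m^*a$ are integral, so $l'\in\widehat G^2$.

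Thus both lattices of $X_t$ are quotients of the groups $\widehat G$, and Poincar\'e duality identifies the kernels. Cup products are given by the $\Q$-multilinear extension of \eqref{pairing}.
\end{proof}

\section{Degenerations of Calabi--Yau 3-folds}\label{threefolds}

The hypothesis on curves is supplied by the following theorem.

\begin{theorem}[C. Voisin, \cite{Vo}]\label{voisin}
Let $V$ be a smooth projective 3-fold with $K_V$ trivial and $H^2(V,\cO_V)=0$. Then every integral Hodge class of degree $4$ on $V$ is algebraic.
\end{theorem}

Since $h^{3,1}(V)=h^{0,2}(V)=0$, all classes of degree $4$ are Hodge classes. We use the theorem only modulo torsion. To compare $\widehat G^4$ with $G^4$ we need two lemmas. For an oriented edge $e$ and $\beta\in H_2(D_e)$, put
$$c_{e,\beta}=\sum_{f\supset e}(\beta\cdot T_f)\,f\in C_2,$$
where each $f$ is oriented so that $e$ occurs positively in $\partial f$.

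\begin{lem}\label{generate}
If the chains $c_{e,\beta}$ generate $C_2$, then $\widehat G^{2n-2}$ and $G^{2n-2}$ have the same image in $H_2(X_0)$.
\end{lem}
\begin{proof}
Let $e$ go from $i$ to $j$, and let $\beta_i,\beta_j\in\cC$ be the images of $\beta$ in $Y_i$ and $Y_j$. Write $\partial f=e+e''_f-e'_f$, where $e'_f$ starts at $i$ and $e''_f$ starts at $j$. Since $\cO_X(X_0)$ is trivial, $N_{D_e/Y_i}\otimes N_{D_e/Y_j}\simeq\cO_{D_e}(-\sum T_f)$. Hence
$$m(\beta_i-\beta_j)=\sum_{f\supset e}(\beta\cdot T_f)(-e+e'_f-e''_f)=-\partial c_{e,\beta}.$$
So any element of $\widehat G^{2n-2}$ can be moved into $\ker m=G^{2n-2}$ by adding classes $\beta_i-\beta_j$. These vanish in $H_2(X_0)$.
\end{proof}

\begin{lem}\label{nonmax}
Under the hypotheses of Theorem \ref{cy}(3), the chains $c_{e,\beta}$ generate $C_2$.
\end{lem}
\begin{proof}
Otherwise there are a prime $p$ and a nonzero homomorphism $c:C_2\to\Z/p$ that kills all of them. Let $\Sigma$ be the set of triangles on which $c\neq0$. Take an edge $e$ of a triangle in $\Sigma$, and put $D=D_e$ and $T=\sum_{f\supset e}T_f$. By adjunction $T\in|{-}K_D|$, and the $T_f$ are disjoint smooth curves of genus one. In particular $D$ is birationally ruled.

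If $D$ is rational, then $H^1(K_D)=0$, so $T$ is connected.

Otherwise $D$ is fibered over a curve $B$ of positive genus, and all fiber components are rational. So every $T_f$ dominates $B$. Thus $B$ has genus one, and $T$ has degree $2$ over $B$. The sequence
$$H^1(\cO_D)\to H^1(\cO_T)\to H^2(K_D)\to0$$
is exact and its first map is injective, so $h^1(\cO_T)=2$. Hence $T$ consists of two sections $T_f$, $T_{f'}$. Taking for $\beta$ a fiber gives $c(f)+c(f')=0$.

In both cases every triangle containing $e$ belongs to $\Sigma$. A $(-1)$-curve $\beta\subset D$ would meet $T$ exactly once, and would give $c(f)=0$ for some $f\supset e$. So $D$ is minimal. Therefore $K_D^2\in\{8,9\}$ in the rational case and $K_D^2=0$ in the other case. Summing over the edges of $\Sigma$, the triple point formula gives
$$\sum_eK_{D_e}^2=\sum_{f\in\Sigma}\ \sum_{e\subset f}(T_f^2)_{D_e}=\sum_{f\in\Sigma}T_f\cdot X_0=0.$$
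So the rational case does not occur, and every edge of $\Sigma$ lies in exactly two triangles of $\Sigma$. Since $\dim\Gamma\leq2$, this shows that $H_2(\Gamma,\Z/2)\neq0$.

On the other hand, $H^2(\Gamma,\Q)$ is the weight zero part of the limit mixed Hodge structure on $H^2(X_t,\Q)$ (see \cite{Mo}). It vanishes because $h^{2,0}(X_t)=0$. The group $H_2(\Gamma)$ is free, so it is zero. As $H_1(\Gamma)$ is torsion-free, $H_2(\Gamma,\Z/2)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
Part (1) follows from Theorem \ref{voisin} and Proposition \ref{components}. In (2) and (3) the group $H_1(\Gamma)$ is torsion-free, so $RG^2=H^2(X_t)_f$ by Theorem \ref{main}. Lemma \ref{generate} applies in (2) because $C_2=0$, and in (3) by Lemma \ref{nonmax}. So $RG^4=H^4(X_t)_f$ as well.
\end{proof}

\section{Construction of a maximal degeneration}\label{construction}

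We obtain the family of Theorem \ref{counter} from a degeneration of abelian 3-folds. Quotients of six-dimensional tori of the kind used here were classified in \cite{FRTV}, and we do not claim that the generic fiber is a new manifold.

Let $L=\{a\in\Z^3\mid a_1+a_2+a_3=0\}$ and $\zeta=e^{2\pi\sqrt{-1}/3}$. Let $s_1=(12)$ and $s_2=(23)$ act by permuting coordinates. On $(\C^*)^4$, with coordinates $(x,z)=(x_1,x_2,x_3,z)$, put $t=x_1x_2x_3$ and define
\begin{gather*}
\tau_a(x,z)=(t^{6a_1}x_1,\ t^{6a_2}x_2,\ t^{6a_3}x_3,\ \zeta^{a_1-a_2}z)\qquad(a\in L),\\
\sigma_1(x,z)=(s_1x,\ z^{-1}),\qquad\sigma_2(x,z)=(s_2x,\ t^4z^{-1}).
\end{gather*}
These maps preserve $t$. Both $s_i$ negate $a_1-a_2$ modulo $3$ on $L$, so $\sigma_i\tau_a\sigma_i=\tau_{s_ia}$. The maps generate a group $\Pi=L\rtimes\langle\sigma_1,\sigma_2\rangle$, whose second factor is infinite dihedral. Put $\rho=\sigma_2\sigma_1$, so that $\rho(x,z)=(s_2s_1x,t^4z)$.

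The subgroup $\Pi^+=L\rtimes\langle\rho\rangle$ is torsion-free of index $2$. Hence finite subgroups of $\Pi$ have order at most $2$. Every involution is conjugate to some $\tau_a\sigma_i$ with $s_ia=-a$.

The group acts on the slice $\mathbb A=\{(u,h)\in\R^3\times\R\mid u_1+u_2+u_3=1\}$ of the cocharacter space by
$$\tau_a(u,h)=(u+6a,h),\quad\sigma_1(u,h)=(s_1u,-h),\quad\sigma_2(u,h)=(s_2u,4-h).$$
We call the planes $h\in\Z$ \emph{layers}. A lattice point of $\mathbb A$ has \emph{type $0$} if all $u_j$ are odd, and \emph{type $j$} if only $u_j$ is odd. Every layer is equivalent to exactly one of $h=0,1,2$. The stabilizers of these three layers are $L\rtimes\langle\sigma_1\rangle$, $L$ and $L\rtimes\langle\sigma_2\rangle$.

\begin{lem}\label{cells}
There is a $\Pi$-invariant decomposition $\cP$ of $\mathbb A$ into lattice polytopes, each lying between consecutive layers, with the following properties.
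\begin{enumerate}
\item The layer $h=0$ is cut into triangles and unit rhombi by the lines $u_1\in\Z$, $u_2\in\Z$, $u_3\in2\Z+1$. The same holds for $h=2$ with $u_1$ and $u_3$ exchanged.
\item Every $3$-cell is a unimodular tetrahedron or a pyramid of height one over a rhombus in an even layer.
\item There is a rational piecewise affine function $\varphi$, strictly convex with respect to $\cP$, such that $\varphi-|u|^2-h^2$ is $\Pi$-invariant.
\end{enumerate}
\end{lem}
\begin{proof}
The planes $u_j\in2\Z+1$ and $h\in\Z$ cut $\mathbb A$ into prisms over triangles of side $2$. The corners of such a triangle have type $0$, and the midpoints of its sides have types $1,2,3$. Define a $\Pi$-invariant function $\psi$ on lattice points by giving its values on the types $0,1,2,3$:
$$h=0:\ (0,-1,-1,-2),\qquad h=2:\ (0,-2,-1,-1).$$
On $h=1$ take a small general rational $L$-invariant perturbation of the values $(0,-2,-2,-2)$. On each prism, let $\widehat\psi$ be the largest convex function that is at most $\psi$ at the lattice points. These functions agree on common faces. Let $\cP$ be the resulting subdivision of the prisms into domains of linearity.

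In the layer $h=0$, the function $\psi$ is affine on the three midpoints together with the corner opposite the midpoint of type $3$. At the other two corners it exceeds this affine function. The layer $h=2$ is similar, and (1) follows. In an odd layer, each large triangle is cut into its four standard triangles.

A $3$-cell is the convex hull of a cell $Q$ of an even layer and a cell $Q'$ of an odd layer. The six lattice points of a prism in the odd layer lie in distinct $\Pi$-orbits. So for general $\psi$, no affine relation among the vertices of the $3$-cell involves a vertex of $Q'$. Hence $\dim Q+\dim Q'=2$. Every edge in a layer is a translate of a root of $L$, and two non-parallel roots form a basis of $L$. This gives (2).

Let $g_1$ and $g_2$ be the piecewise linear interpolations of $r\mapsto r^2$ at the integers and at the odd integers respectively. Then $\varphi=\sum g_2(u_j)+g_1(h)+\epsilon\widehat\psi$ satisfies (3) for small rational $\epsilon>0$.
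\end{proof}

Let $\widetilde\cP$ be the unimodular triangulation obtained by cutting each rhombus, and the pyramids over it, along the diagonal through its vertex of type $0$. Let $\cV$ and $\widetilde\cV$ be the parts $|t|<1$ of the toric varieties defined by the cones over $\cP$ and $\widetilde\cP$. The space $\cV$ has a curve of ordinary double points for each rhombus, and $\widetilde\cV$ is a small resolution of it.

The elements $\tau_{3a}$ and $\rho^3$ generate a normal subgroup $\Pi_0$ of finite index, which multiplies coordinates by powers of $t$. By Mumford's construction (\cite{Mu}), $\Pi_0$ acts freely and properly discontinuously on $\cV$. The quotient $\cV/\Pi_0\to\Delta$ is a degeneration of abelian 3-folds, and it is projective by Lemma \ref{cells}(3). So $\Pi$ acts properly discontinuously, $\Pi^+$ acts freely, and distinct involutions have disjoint fixed loci.

Let $\Fix\subset\cV$ be the union of these loci, with its reduced structure. Put
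$$X'=(\Bl_{\Fix}\cV)/\Pi,\qquad X=\Bl_YX'.$$
Here $Y\subset X'$ is the reduced Weil divisor given by the vertices of type $0$ in the even layers. By construction $X$ is projective over $\Delta$.

\begin{prop}\label{kulikov}
The map $X\to\Delta$ is a semistable degeneration of Calabi--Yau 3-folds with $K_X$ trivial. Its central fiber satisfies the hypotheses of the Kawamata--Namikawa theorem: it is projective and $d$-semistable, $\omega_{X_0}$ is trivial, $H^1(\cO_{Y_i})=0$ and $H^2(\cO_{X_0})=0$.
\end{prop}
\begin{proof}
Each rhombus has exactly one vertex of type $0$. So away from $\Fix$, the space $X$ is the free quotient of $\widetilde\cV$ by $\Pi$. It is smooth there, and $t=0$ is a reduced normal crossing divisor. To see that the branches belong to distinct components, we check that the two ends of an edge of $\widetilde\cP$ are not $\Pi$-equivalent. If they lie in different layers, this holds because $\Pi$ preserves the parity of $h$. If they lie in the same layer, they have different types. The stabilizer of $h=1$ preserves types. The stabilizer of $h=0$ exchanges only the types $1$ and $2$, which no edge of that layer joins. The case $h=2$ is similar.

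Now consider the fixed locus of an involution. The two kinds of involution are treated alike, so take $\sigma=\tau_a\sigma_1$ with $a=(k,-k,0)$. Its fixed line in $\mathbb A$ is $\{h=0,\ u_1-u_2=6k\}$. This line is a union of diagonals of the rhombi
$$j+6k\leq u_1\leq j+6k+1,\qquad j\leq u_2\leq j+1,\qquad h=0.$$
Each of these diagonals joins a vertex of type $0$ to a vertex of type $3$. A $\sigma$-invariant cell has its barycenter on the line, so it is a face of such a rhombus. Hence the toric charts of these rhombi cover the fixed locus of $\sigma$. With $p_1=x_1/t^{j+6k}$, $q_1=x_2/t^j$, $p_2=t/p_1$ and $q_2=t/q_1$, the chart is
$$\{p_1p_2=q_1q_2\}\times\C^*_z.$$
The involution exchanges $p_i$ with $q_i$ and sends $z$ to $\zeta^{2k}/z$.

Near a fixed point with $z=z_0$, put $y=(z-z_0)/(z+z_0)$, $p_i=\alpha_i+\beta_i$ and $q_i=\alpha_i-\beta_i$. Then
$$\alpha_1\beta_2+\alpha_2\beta_1=0,\qquad t=\alpha_1\alpha_2+\beta_1\beta_2,$$
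and $\sigma$ negates $\beta_1,\beta_2,y$. We blow up $\beta_1=\beta_2=y=0$ and divide by $\sigma$.

In the chart $\beta_2=\mu\beta_1$, $y=\mu'\beta_1$, the strict transform is $\alpha_2=-\mu\alpha_1$. The quotient is smooth, with coordinates $\alpha_1,\mu,\mu'$ and $s=\beta_1^2$, and
$$t=\mu(s-\alpha_1^2).$$
The chart of $\beta_2$ is symmetric.

In the chart $\beta_i=\mu_iy$, put $s=y^2$. The quotient is
$$\alpha_1\mu_2+\alpha_2\mu_1=0,\qquad t=\alpha_1\alpha_2+s\mu_1\mu_2.$$
After exchanging the indices if necessary, $Y=\{\alpha_1=\mu_1=0\}$. Its blow-up is small and has two smooth charts:
\begin{align*}
\alpha_1&=\lambda\mu_1,&\alpha_2&=-\lambda\mu_2,&t&=\mu_1\mu_2(s-\lambda^2);\\
\mu_1&=\lambda\alpha_1,&\mu_2&=-\lambda\alpha_2,&t&=\alpha_1\alpha_2(1-s\lambda^2).
\end{align*}
In every chart $t=0$ is a reduced normal crossing divisor. The monomial factors correspond to the vertices of types $0$ and $3$, and the last factor to the pair of vertices of types $1$ and $2$. These give distinct components. So $X$ is semistable.

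The form $d\log x_1\wedge d\log x_2\wedge d\log z\wedge dt$ is $\Pi$-invariant and trivializes $K_\cV$. The locus $\Fix$ has codimension $2$. Every exceptional divisor of $X\to\cV/\Pi$ is generically the minimal resolution of a transversal $A_1$ singularity, and so it is crepant. Hence $K_X$ is trivial.

The group $\Pi$ acts on the space $V$ of holomorphic $1$-forms of the abelian 3-fold through $S_3$, as the sum of the standard and sign representations. Neither $V$ nor $\wedge^2V\simeq V$ has invariants, so $X_t$ is Calabi--Yau. Each $Y_i$ is unirational, so $H^1(\cO_{Y_i})=0$. The number $h^2(\cO)$ is constant in a projective semistable family (\cite{St}), so $H^2(\cO_{X_0})=0$. Finally, $X_0$ is $d$-semistable because $X$ is smooth.
\end{proof}

\section{Topology of the generic fiber}

Fix a small real $t>0$, and let $M\subset(\C^*)^4$ be the fiber over $t$. Write
$$x_j=t^{1/3+6a_j}e^{2\pi\sqrt{-1}\,\theta_j},\qquad z=t^he^{2\pi\sqrt{-1}\,\theta},$$
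with $(\theta_j),(a_j)\in L\otimes\R$ and $\theta,h\in\R$. Then $M/L=\T\times\R_h$, where $\T$ is the real $5$-torus with lattice
$$\Lambda=L\oplus L',\qquad L'=\{(a;\theta)\in L\times\tfrac13\Z\mid3\theta\equiv a_1-a_2\bmod3\}.$$
The involution $\sigma_i$ acts linearly on $\T$: by $s_i$ on $L$, and by $(a;\theta)\mapsto(s_ia;-\theta)$ on $L'$. This makes $\Lambda$ an $S_3$-lattice. For any $S_3$-lattice $N$, put
$$N_i^-=\ker(1+\sigma_i),\qquad\overline N=N/(N_1^-+N_2^-).$$

\begin{lem}\label{lattice}
For $\sigma=\sigma_1$ or $\sigma_2$, the lattice $\Lambda$ has a basis $y_1,\sigma y_1,y_2,\sigma y_2,b$ with $\sigma b=-b$. Moreover $\overline\Lambda=0$ and $\overline{\wedge^2\Lambda}\simeq\Z$.
\end{lem}
\begin{proof}
The lattice $L$ is free of rank one over $\Z[\langle s_i\rangle]$. It is generated by $(1,-1,0)\in L_1^-$ and $(0,1,-1)\in L_2^-$, so $\overline L=0$. A basis of $L'$ is
$$b_1=(0,1,-1;-\tfrac13),\quad b_2=(-1,0,1;-\tfrac13),\quad b_3=(1,-1,0;-\tfrac13),$$
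and $\sigma_ib_j=-b_{s_i(j)}$. This gives the first assertion. Since $\sigma_1$ negates $b_3$ and $b_1+b_2$, and $\sigma_2$ negates $b_1$, we have $\overline{L'}=0$.

Now $\wedge^2\Lambda=\wedge^2L\oplus(L\otimes L')\oplus\wedge^2L'$. The first summand is the sign module. Both $L'$ and $\wedge^2L'$ are induced from the sign module of $\langle s_1\rangle$. So the first and last summands contribute nothing. By the projection formula, $L\otimes L'$ is induced from a free module of rank one, so it is $\Z[S_3]$. For $N=\Z[S_3]$ we have $N_i^-=(1-\sigma_i)N$, and so $\overline N=\Z$.
\end{proof}

The function $h$ descends to a map $X_t\to\R/\langle\sigma_1,\sigma_2\rangle=[0,2]$. Let $U_1$ and $U_2$ be the preimages of $[0,2)$ and $(0,2]$. Then $U_1\cap U_2=\T\times(0,2)$. The manifold $U_i$ is the quotient by $\sigma_i$ of the blow-up of $\T\times I_i$ along the fixed curves, where $I_1=(-2,2)$ and $I_2=(0,4)$.

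\begin{lem}\label{halves}
We have $\pi_1(U_i)=\Lambda/\Lambda_i^-$. The map $\wedge^2\Lambda=H_2(\T)\to H_2(U_i)$ has kernel $(\wedge^2\Lambda)_i^-$ and torsion-free cokernel.
\end{lem}
\begin{proof}
We drop the index $i$. Let $U^\circ\subset U$ be the complement of the exceptional divisors. It is covered by the complement of a locally finite family of disjoint affine planes in $\R^5\times I$, with deck group $G=\Lambda\rtimes\langle\sigma\rangle$. The planes have codimension $4$, so the cover is $2$-connected. Thus $\pi_1(U^\circ)=G$ and $H_2(U^\circ)=H_2(G)$. The conjugates of the meridians of the exceptional divisors are the involutions $y\sigma$ with $y\in\Lambda^-$. Killing them gives $\pi_1(U)=\Lambda/\Lambda^-$.

We have $H_2(\langle\sigma\rangle,\Z)=0$, and $H_1(\langle\sigma\rangle,\Lambda)=0$ by Lemma \ref{lattice}. By the Hochschild--Serre spectral sequence, $\wedge^2\Lambda\to H_2(U^\circ)$ is onto. The group $H_2(U,U^\circ)$ is free by the Thom isomorphism. So the cokernel in the statement is torsion-free.

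Let $K$ be the kernel. It contains $(1-\sigma)\wedge^2\Lambda$. Projecting $U$ to $\T/\sigma$ and taking rational homology shows that $K\subset(\wedge^2\Lambda)^-$. The wedge basis given by Lemma \ref{lattice} consists of the two elements $y_k\wedge\sigma y_k$ and of four pairs that $\sigma$ exchanges up to sign. So it remains to show that $y\wedge\sigma y\in K$ for $y=y_1,y_2$.

Let $S\simeq S^1\times S^1$ be the subtorus spanned by $y$ and $\sigma y$, placed over the midpoint of $I$. The involution exchanges its factors. It meets the fixed curves along the diagonal, with constant normal direction $y-\sigma y$. So $S$ lifts continuously and equivariantly to the blow-up. The resulting map $S\to U$ factors through the M\"obius band $S/\sigma$, and so it is zero on $H_2$. Translate $S$ by $\epsilon\sqrt{-1}(y-\sigma y)$ for small $\epsilon\geq0$, using the translation invariant complex structure of $\T\times I$. The normal coordinate stays on the same complex line, so this homotopy lifts to the blow-up. For $\epsilon>0$ the torus misses the fixed curves. Removing those curves does not change $H_2(\T\times I)$, so it represents the image of $y\wedge\sigma y$.
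\end{proof}

\begin{prop}\label{topology}
The 3-fold $X_t$ is simply connected, and $H^*(X_t)$ is torsion-free.
\end{prop}
\begin{proof}
By van Kampen's theorem, $\pi_1(X_t)=\overline\Lambda=0$. Consider the Mayer--Vietoris sequence
$$H_2(\T)\to H_2(U_1)\oplus H_2(U_2)\to H_2(X_t)\to H_1(\T).$$
By Lemma \ref{halves}, the cokernel of the first map contains $\overline{\wedge^2\Lambda}\simeq\Z$ with torsion-free quotient. So $H_2(X_t)$ is torsion-free. The other degrees follow from Poincar\'e duality and universal coefficients.
\end{proof}

\section{A curve class that does not extend}\label{failure}

Let $E=\C^*/t^{12\Z}$. The function $z^3$ induces a map $X_t\to E/\pm\simeq\PP^1$. Let $F$ be the class of a fiber.

\begin{lem}\label{curve}
There is a class $\gamma\in H^4(X_t)$ with $\gamma\cdot F=3$.
\end{lem}
\begin{proof}
The map $z\mapsto(t^{1/3},t^{1/3},t^{1/3},z)$ is equivariant for $\sigma_1$ and $\sigma_2$, and its image is not contained in $\Fix$. So it induces a map $(\C^*/t^{4\Z})/\pm\to X_t$. The composite to $E/\pm$ comes from the cubing map $\C^*/t^{4\Z}\to\C^*/t^{12\Z}$, which has degree $3$.
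\end{proof}

We show that classes coming from $X$ have degree divisible by $9$. Obtaining divisibility of degrees by specialization is an idea of Koll\'ar (\cite{Ko}). We combine it with the balancing condition for tropical curves, as in \cite{NS}.

Let $\mathcal E_k$ be the finite set of $L$-orbits of edges of $\widetilde\cP$ that join the layers $k$ and $k+1$. For an edge $e$ at a vertex $v$, let $v_e$ be its other end.

\begin{lem}\label{balance}
Let $w$ be a $\Pi^+$-invariant integer function on the unoriented edges of $\widetilde\cP$. Suppose that
\begin{equation}\label{bal}
\sum_{e\ni v}w(e)(v_e-v)=0
\end{equation}
at every vertex $v$. Then $d=\sum_{e\in\mathcal E_0}w(e)$ is divisible by $3$.
\end{lem}
\begin{proof}
For $e\in\mathcal E_k$, let $u^-(e)$ and $u^+(e)$ be the $u$-coordinates of its lower and upper ends. Since $L$ acts through translations by $6L$, the sums
$$V_k=\sum_{e\in\mathcal E_k}w(e)\big(u^+(e)-u^-(e)\big)\in L,\qquad S_k=\sum_{e\in\mathcal E_k}w(e)u^-(e)\in(\Z/3)^3$$
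are well defined. Add the $u$-components of \eqref{bal} over the $L$-orbits of vertices in the layer $k$. The edges within the layer cancel, so $V_k=V_{k-1}$. Invariance under $\rho$ gives $V_4=s_2s_1V_0$. A $3$-cycle fixes no nonzero element of $L$, so all $V_k$ vanish.

The $h$-component of \eqref{bal} says that at each vertex the upward and downward edges have the same total weight. So $S_{k+1}=S_k+V_k=S_k$, and $S_0=S_4=s_2s_1S_0$. The three coordinates of $S_0$ are therefore equal, and their sum is $0$ in $\Z/3$. This sum is $d$ modulo $3$, because $u_1+u_2+u_3=1$ on $\mathbb A$.
\end{proof}

\begin{prop}\label{nine}
For every $\gamma\in H^4(X)$, the number $\gamma|_{X_t}\cdot F$ is divisible by $9$.
\end{prop}
\begin{proof}
The manifold $Z=\widetilde\cV/\Pi^+$ is proper over $\Delta$ and has a meromorphic map of degree $2$ to $X$. Resolve this map by $Z\stackrel p\leftarrow Z'\stackrel q\to X$, where $Z'$ is smooth and, over $t\neq0$, the map $p$ is the blow-up of the fixed curves. Put $\gamma'=p_*q^*\gamma\in H^4(Z)$. Let $F'$ be a fiber of $z^3:Z_t\to E$. Since $q^*F=2p^*F'$, the projection formula gives
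$$\gamma'|_{Z_t}\cdot F'=\gamma|_{X_t}\cdot F.$$

Pull $\gamma'$ back to $\widetilde\cV$. For a vertex $v$ and an edge $e$ of $\widetilde\cP$, let $Y_v$ and $D_e$ be the corresponding compact toric strata, and put $w(e)=\gamma'\cdot D_e$. This function is $\Pi^+$-invariant. For every integral linear form $\ell$, the divisor $\sum_{e\ni v}\ell(v_e-v)D_e$ on $Y_v$ is principal. So $w$ satisfies \eqref{bal}.

No cell crosses the layer $h=0$, so $z$ extends to a holomorphic map $\widetilde\cV\to\PP^1$. The divisor $\{z^3=1\}/L$ in $Z$ is proper and flat over $\Delta$, and its fiber over $t\neq0$ is $F'$. Its fiber over $0$ is the sum of the divisors $\{z^3=1\}\subset Y_v$, where $v$ runs over the $L$-orbits of vertices with $h=0$. On such a $Y_v$, the zero divisor of $z$ is the sum of the $D_e$ over the upward edges at $v$. Therefore
$$\gamma'|_{Z_t}\cdot F'=3\sum_{e\in\mathcal E_0}w(e),$$
which is divisible by $9$ by Lemma \ref{balance}.
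\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Parts (1) and (2) follow from Propositions \ref{kulikov} and \ref{topology}. The cokernel of $H^4(X)\to H^4(X_t)$ is finite by \eqref{rational}. By Proposition \ref{nine}, the product with $F$ defines a homomorphism from it to $\Z/9$. This homomorphism is nonzero by Lemma \ref{curve}.
\end{proof}

\end{document}
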